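\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Al}{A_\lambda}
\newcommand{\Ab}{A_{1/\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde{\partial}}
\newcommand{\tp}{\widetilde{\Phi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{On absolute continuity and maximal entropy for inhomogeneous self-similar measures with algebraic contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

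\begin{document}
\maketitle

\begin{abstract}
We study measures generated by finitely many maps $x\mapsto\lambda^kx+\gamma$, where $\lambda$ is algebraic, $\gamma\in\Q(\lambda)$, and the exponent $k\ge1$ depends on the map. The random walk entropy is at most $\EE[k]$ times the logarithm of the Mahler measure of $\lambda$. We determine when equality can occur. Suppose that no conjugate of $\lambda$ has modulus one and that no ratio of two distinct conjugates is a root of unity. Then there is a system of maximal entropy if and only if $\lambda$ does not have conjugates in both $(0,1)$ and $(1,\infty)$. Every such system has a bounded density and power Fourier decay.

In particular, a Pisot number carries an absolutely continuous self-similar measure of this kind exactly when it has no other positive conjugate. The construction also applies to Salem numbers. For every Salem number $\beta$ and every $r$, we obtain a self-similar measure with a $C^r$ density, whose ratios are powers of $-1/\beta$ and whose translations lie in $\Q(\beta)$.
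\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

\paragraph{Problem statement}
Let $\lambda\ne0$ be algebraic, with Mahler measure $M_\lambda$, and put $K=\Q(\lambda)$. A \textit{$\lambda$-system} is a finitely supported probability measure $\mu$ on the maps
\[
x\mapsto\lambda^kx+\gamma,\qquad k\in\Z_{\ge1},\quad\gamma\in K.
\]
It is \textit{homogeneous} if $k=1$ for every map. Let $g_1,g_2,\dots$ be independent with law $\mu$. If $|\lambda|<1$, the law of $\lim g_1\circ\dots\circ g_n(0)$ is a self-similar measure $\nu_\lambda$. The role of the Garsia entropy is played by
\[
h(\mu):=\lim_{n\to\infty}\frac1nH(g_1\circ\dots\circ g_n),
\]
where $H$ is the Shannon entropy. Counting the possible compositions gives
\begin{equation}\label{eq:ineq}
h(\mu)\le\EE[k]\log M_\lambda .
\end{equation}
We say that $\mu$ has \textit{maximal entropy} if equality holds. Our aim is to decide which numbers $\lambda$ admit a system of maximal entropy.

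\paragraph{The role of maximal entropy}
Let $\lambda^{-1}$ be a Pisot or Salem number. The right-hand side of \eqref{eq:ineq} is then the Lyapunov exponent, so $\nu_\lambda$ has dimension less than one unless the entropy is maximal \cite{FH}. No choice of translations and weights can produce a surplus of entropy, and absolute continuity is possible only in the equality case.

This is also the case left open in the study of \textit{Rajchman} measures, that is, measures whose Fourier transform vanishes at infinity. By work of Li and Sahlsten \cite{LS} and Br\'emont \cite{Bre}, a non-atomic self-similar measure on $\R$ with positive ratios is Rajchman unless it is an affine image of some $\nu_\lambda$ with $\lambda^{-1}$ a Pisot number. See also \cite{VY}. For these measures Br\'emont proved that the Rajchman property is equivalent to absolute continuity, and that it fails for generic weights. He asked for the exceptional parameters to be determined, and for more elaborate absolutely continuous examples. His own examples are Lebesgue measure on an interval.

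\paragraph{Known results}
Homogeneous systems go back to Erd\H os \cite{Erd} and Garsia \cite{Gar1,Gar2}. Call $\lambda$ \textit{hyperbolic} if no conjugate has modulus one. Building on \cite{DFW,BV}, Streck \cite{Str} classified the homogeneous systems of maximal entropy with integer translations and hyperbolic $\lambda$. They exist exactly when all conjugates lie on the same side of the unit circle. Feng and Yi \cite{FY} characterised the homogeneous self-affine measures that are not Rajchman. In particular, a homogeneous system over an irrational Pisot number is always singular. They also show by an example that their characterisation does not extend to inhomogeneous systems.

For Salem numbers, homogeneous systems with integer translations never have power Fourier decay \cite{DFW}. The Bernoulli convolutions at quartic Salem numbers were recently shown to be singular \cite{OAI,CFMZ}.

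\paragraph{Contribution of this paper}
Once the exponents may differ, the answer depends on the signs of the real conjugates. A pair of positive conjugates on opposite sides of $1$ rules out maximal entropy for all exponents, translations and weights. For a non-degenerate hyperbolic number this is the only obstruction.

Positive conjugates are a known obstruction to tiling an interval. Handelman \cite{Han2} showed that a Perron number $\beta$ satisfies an equation $1=\sum_{k\ge1}n_k\beta^{-k}$, with finitely many integers $n_k\ge0$, exactly when it has no other positive conjugate. This yields the examples in which $\nu_\lambda$ is Lebesgue measure. Our weights are arbitrary real numbers, so the obstruction cannot be obtained by applying a field automorphism. Our examples exist in many cases where no such tiling does.

\subsection{Results}

The first result is a necessary condition.

\begin{theorem}\label{main1}
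Let $\lambda$ be hyperbolic, with conjugates $\theta_1,\theta_2$ such that $|\theta_1|<1<|\theta_2|$. If a $\lambda$-system has maximal entropy, then
\[
\EE[z^k]=1\quad\text{for some }z\ne1\text{ in the group }\theta_1^\Z\theta_2^\Z.
\]
In particular, if $\theta_1$ and $\theta_2$ are positive, then no $\lambda$-system has maximal entropy.
\end{theorem}

For a homogeneous system, the equation $\EE[z^k]=1$ has only the root $1$. We thus recover \cite[Theorem 1.1]{Str}, now for arbitrary translations in $K$.

Call $\lambda$ \textit{non-degenerate} if no ratio of two distinct conjugates is a root of unity. This is automatic if $\lambda$ is its only conjugate inside the unit disc, because a Galois automorphism moves any given conjugate to $\lambda$. Our main result is the following classification.

\begin{theorem}\label{main2}
Let $\lambda$ be hyperbolic and non-degenerate. There is a $\lambda$-system of maximal entropy if and only if $\lambda$ does not have both a conjugate in $(0,1)$ and a conjugate in $(1,\infty)$. If $|\lambda|<1$, then for every such system $\nu_\lambda$ has a bounded density and power Fourier decay.
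\end{theorem}

Here the density is taken on $\R$ or $\C$, according to whether $\lambda$ is real. For example, the theorem gives a system of maximal entropy for the roots of $x^3+3x^2-4x+1$. Two roots lie in $(0,1)$ and the third is less than $-1$. Neither a homogeneous system nor a tiling of an interval is possible in this case.

When only one conjugate is contracting, we can allow conjugates on the unit circle and prescribe the smoothness.

\begin{theorem}\label{main3}
Let $\lambda\in(-1,1)$ be algebraic and irrational. Suppose that every other conjugate has modulus at least one and is not a positive real number. Then for every $r$ there is a $\lambda$-system for which $\nu_\lambda$ has a density in $C^r(\R)$. In particular, this holds for $\lambda=-1/\beta$ whenever $\beta$ is a Salem number.
\end{theorem}

For Pisot numbers the answer is complete.

\begin{corollary}\label{cor:pisot}
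Let $\beta$ be a Pisot number.
\begin{enumerate}
\item If $\beta$ has another positive conjugate, then the measure of every $\beta^{-1}$-system has dimension less than one and is not Rajchman.
\item Otherwise, some $\beta^{-1}$-system has a bounded density and power Fourier decay.
\item In either case, some $(-\beta^{-1})$-system has a bounded density and power Fourier decay.
\end{enumerate}
\end{corollary}

Thus Br\'emont's exceptional set of weights is empty for all contracting systems over $\beta$ exactly when $\beta$ has another positive conjugate. For such $\beta$, consider maps $\beta^{-k_i}x+b_i$ with $k_i\ge1$, real $b_i$, no common fixed point and positive weights. By \cite{Bre} and the corollary, their measure is Rajchman if and only if no affine change of variables puts all $b_i$ in $\Q(\beta)$.

We mention three limitations. We do not know whether non-degeneracy is needed in Theorem \ref{main2}. We do not list the exceptional weights of a given system when they exist. Our examples are inhomogeneous, so they do not decide the absolute continuity of any Salem Bernoulli convolution.

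\subsection{A more conceptual setting}

We use the contraction space of \cite{Str},
\[
\Al:=\prod_{|\lambda|_v<1}K_v ,
\]
where $v$ ranges over places of $K$. Multiplication by $\lambda$ contracts $\Al$ and divides Haar measure by $M_\lambda$. The limit $X=\lim g_1\circ\dots\circ g_n(0)$ exists in $\Al$, and its law $\mu_\lambda$ projects onto $\nu_\lambda$. Let $\cO\subset K$ be the ring of elements that are integral at all finite places with $|\lambda|_v=1$.

\begin{prop}\label{prop:equiv}
Let $\lambda$ be hyperbolic and let $\mu$ be a $\lambda$-system. The following are equivalent.
\begin{enumerate}
\item The entropy of $\mu$ is maximal.
\item The measure $\mu_\lambda$ is absolutely continuous.
\item We have $\widehat{\mu_\lambda}(y)=O(|y|^{-\delta})$ for some $\delta>0$.
\item The measure $\mu_\lambda$ is Rajchman.
\item There is $m\ge1$ such that $\widehat{\mu_\lambda}(\lambda^{-n}\xi)\to0$ as $n\to\infty$ for every non-zero $\xi\in m\cO$.
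\item The measure $\mu_\lambda$ has a bounded density.
\end{enumerate}
\end{prop}

The proposition gives the last sentence of Theorem \ref{main2}. If $|\lambda|^{-1}$ is a Pisot number and $\lambda$ is real, then $\Al=\R$. Corollary \ref{cor:pisot} therefore follows from the proposition, Theorem \ref{main2}, and the bound $\dim\nu_\lambda\le h(\mu)/(\EE[k]\log\beta)$.

\subsection{Organization of this paper}
Section \ref{sec:not} fixes notation, and Section \ref{sec:gen} proves Proposition \ref{prop:equiv}. Theorem \ref{main1} is proved in Section \ref{sec:obs}. The construction has an algebraic part, in Section \ref{sec:complex}, and an analytic part, in Section \ref{sec:pos}. We deduce Theorems \ref{main2} and \ref{main3} in Section \ref{sec:final}.

\section{Places, exponential polynomials and other notation}\label{sec:not}

Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K$ into $\C$, and put $\theta_j=\sigma_j(\lambda)$. We identify $V=K\otimes\R$ with the set of $t\in\C^d$ whose coordinates at conjugate embeddings are conjugate. Set
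\[
\lambda t=(\theta_jt_j)_j,\qquad\langle t,t'\rangle=\sum_jt_jt'_j .
\]
Write $V=U\oplus W$ and $t=(x,y)=(t_U,t_W)$, where $U$ carries the coordinates with $|\theta_j|<1$ and $W$ carries the others. We use the maximum norm on these spaces.

Let $\cE$ be the ring of finite sums $\sum_{\gamma\in K}c_\gamma e^{\langle\gamma,t\rangle}$ with real coefficients. The \textit{frequencies} of such a sum are the $\gamma$ with $c_\gamma\ne0$. Let $\cP\subset\cE$ be the set of non-zero sums with non-negative coefficients. Since $\sigma_j$ is injective, a non-zero element of $\cE$ does not vanish identically on any coordinate axis of $\C^d$. For a function or matrix $f$ we write
\[
f^\lambda(t)=f(\lambda t),\qquad f^{(k)}(t)=f(t)f(\lambda t)\cdots f(\lambda^{k-1}t).
\]
A $\lambda$-system with largest exponent $N$ is described by its \textit{masks}
\[
P_k(t)=\sum_\gamma\mu(x\mapsto\lambda^kx+\gamma)\,e^{\langle\gamma,t\rangle},\qquad1\le k\le N.
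\]
Conversely, any $P_1,\dots,P_N\in\cP\cup\{0\}$ with $\sum P_k(0)=1$ define a $\lambda$-system.

Now suppose that $\lambda$ is hyperbolic. We need the following standard facts \cite{RV}. The ring $\cO$ is a cocompact lattice in the self-dual group $\Al\times\Ab$. The standard characters $\psi_<$ of $\Al$ and $\psi_>$ of $\Ab$ satisfy $\psi_<\psi_>=1$ on $\cO$. If the non-Archimedean coordinates of $z$ are integral, then $\psi_<(z)=e^{-2\pi i\langle1,z_U\rangle}$, and similarly for $\psi_>$ with $z_W$. The Fourier transform is $\widehat{\mu_\lambda}(y)=\EE[\psi_<(yX)]$.

\section{The general approach}\label{sec:gen}

In this section we prove Proposition \ref{prop:equiv}. The link between entropy and absolute continuity is Garsia's argument \cite{Gar2}, as used in \cite{BV,Str}. The step from Fourier decay to a bounded density follows Br\'emont's treatment of the Pisot case \cite{Bre}. Power decay for homogeneous systems was proved in \cite{DFW,Str,FY}.

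After multiplying all translations by an integer, we may assume that they are algebraic integers. Write $M=M_\lambda$. Stop the composition $g_1\circ g_2\circ\cdots$ as soon as the exponents add up to at least $n$. The result is a map $G_n(x)=\lambda^n(\lambda^{o_n}x+\gamma_n)$ with $0\le o_n<N$, and
\begin{equation}\label{eq:stop}
\lambda^{-n}X=\gamma_n+\lambda^{o_n}X',
\end{equation}
where $X'$ is a copy of $X$ independent of $G_n$. The number $\gamma_n$ is a sum of translations multiplied by distinct negative powers of $\lambda$. For a large constant $C$ it therefore lies in
\[
\Lambda=\{\gamma\in\cO:|\gamma|_{\Ab}\le C\}.
\]
In $\Al$, the set $\Lambda$ is relatively dense and $\Lambda-\Lambda$ is uniformly discrete. Since $\lambda^n\gamma_n$ is bounded in $\Al$, the variable $G_n$ takes $O(M^n)$ values.

The map $G_{n+m}$ is determined by $G_n$, the analogous composition $G'_m$ of the subsequent maps, and the last $N$ maps in $G_m'$. Hence $H(G_{n+m})\le H(G_n)+H(G_m)+O(1)$. By the law of large numbers, $G_n$ and $g_1\circ\dots\circ g_{\lfloor n/\EE[k]\rfloor}$ differ by a word of expected length $o(n)$, which has entropy $o(n)$. It follows that
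\begin{equation}\label{eq:fekete}
\frac{H(G_n)}n\to\frac{h(\mu)}{\EE[k]},\qquad H(G_n)\ge n\frac{h(\mu)}{\EE[k]}-O(1).
\end{equation}
In particular, \eqref{eq:ineq} holds.

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
$1\Rightarrow2$. The stationary measure is unique, so $\mu_\lambda$ is either absolutely continuous or singular. Suppose that it is singular. Choose a compact null set of $\mu_\lambda$-measure greater than $1-\eps$, and a neighbourhood of it with very small volume. By \eqref{eq:stop} and the uniform discreteness of $\Lambda$, for large $n$ there is a set of at most $\eps M^n$ values that contains $G_n$ with probability at least $1-\eps$. Thus
\[
H(G_n)\le n\log M+(1-\eps)\log\eps+O(1).
\]
For small $\eps$ this contradicts \eqref{eq:fekete}.

$2\Rightarrow3$. Let $f_n$ be the density of $\lambda^{-n}X$, and let $B$ be the unit ball of $\Al$. Put
\[
\omega_n=\sup_{h\in B}\|f_n(\cdot+h)-f_n\|_1=\sup_{h\in\lambda^nB}\|f_0(\cdot+h)-f_0\|_1.
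\]
Choose a ball $B'$ with $\Lambda+B'=\Al$. By \eqref{eq:stop}, the restrictions of the functions $f_n(\cdot+\gamma)$ to $B'+B$, for $n\ge0$ and $\gamma\in\Lambda$, lie in one finite-dimensional space. On this space consider the seminorms
\[
p_m(g)=\sup_{h\in\lambda^mB}\int_{B'}|g(z+h)-g(z)|\,dz,\qquad p(g)=\int_B\int_{B'}|g(z+h)-g(z)|\,dz\,dh.
\]
Each $p_m$ vanishes on the kernel of $p$, and $p_m\to0$ pointwise. Hence $p_m\le\eps_mp$ with $\eps_m\to0$. Summing over $\gamma\in\Lambda$ gives $\omega_{n+m}\le C'\eps_m\omega_n$, so $\omega_n$ decays exponentially. If $|\lambda^ny|$ exceeds a fixed constant, then $|\psi_<(yh)-1|\ge1$ for some $h\in\lambda^nB$, and hence $|\widehat{\mu_\lambda}(y)|\le\omega_n$. We can take $n$ proportional to $\log|y|$.

The implications $3\Rightarrow4\Rightarrow5$ are immediate.

$5\Rightarrow6$. Let $L\supset\cO$ be the annihilator of $m\cO$ in $\Al\times\Ab$. Condition 5 says that $(\lambda^{-n}X,0)$ equidistributes modulo the lattice $L$. By \eqref{eq:stop}, this point is congruent to $(\lambda^{o_n}X',-\gamma_n)$, whose second coordinate stays in a compact set. For every compact $Z\subset\Al$ we obtain
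\[
\limsup_n\PP(o_n=0)\,\mu_\lambda(Z)\le C''\,\mathrm{vol}(Z).
\]
Any $N$ consecutive integers contain an $n$ with $o_n=0$. Thus $\limsup\PP(o_n=0)\ge1/N$, and the density is bounded.

$6\Rightarrow1$. A value of $G_n$ confines $X$ to a set of volume $O(M^{-n})$. It therefore has probability $O(M^{-n})$, and \eqref{eq:fekete} gives maximal entropy.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:obs}

For homogeneous systems, Fourier decay forces a zero in an infinite product. Here the factors are matrices, and decay forces two vectors to be orthogonal. We first show that the orthogonality must come from an invariant subspace defined over the fraction field of $\cE$. We then study this subspace near the origin.

The first step rests on the lemma below. The Laplace transform of a compactly supported distribution $f$ on $U$ is $x\mapsto\int e^{\langle x,x'\rangle}f(x')\,dx'$, and similarly on $W$.

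\begin{lemma}\label{lem:disjoint}
Suppose that $U,W\ne0$. Let $\varphi_1,\dots,\varphi_r$ and $\eta_1,\dots,\eta_r$ be Laplace transforms of real compactly supported distributions on $U$ and on $W$, respectively. Suppose that the $\varphi_j$ are linearly independent over $\cE$, and that
\[
\sum_j\varphi_j(-2\pi i\xi_U)\,\eta_j(2\pi i\xi_W)=0
\]
for all non-zero $\xi$ in a lattice of $V$ contained in $K$. Then all $\eta_j$ vanish.
\end{lemma}

\begin{proof}
Multiply the $\eta_j$ by a non-zero linear form, so that the identity also holds at $\xi=0$. Convolve the distributions with smooth bump functions, and reflect those on $W$. We obtain smooth compactly supported functions $f_j,h_j$. If $\Gamma\subset K$ is the dual lattice, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{\gamma\in\Gamma}\sum_jh_j(y+\gamma_W)f_j(x+\gamma_U)=0\qquad(x\in U,\ y\in W).
\end{equation}
Suppose that $h_1\ne0$, and put $s=\dim U$. Fix $R$ so large that the set
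\[
\Gamma_L=\{\gamma\in\Gamma:|\gamma_U|\le L,\ |\gamma_W|\le R\}
\]
has at least $cL^s$ elements for all large $L$, where $c>0$. Let $B\subset W$ be a ball containing the supports of the functions $h_1(\cdot+\gamma_W)$ with $|\gamma_W|\le R$. Let $\mathcal C$ be the span of the arrays $(h_j(y+\gamma_W))_{j,\gamma}$ with $y\in B$.

Distinct translates of a non-zero compactly supported function are linearly independent, and $\gamma\mapsto\gamma_W$ is injective. Hence the coordinates $(1,\gamma)$ with $\gamma\in\Gamma_L$ are linearly independent on $\mathcal C$.

Let all $f_j$ be supported in $\{|x|\le\rho\}$. The arrays in $\mathcal C$ are supported where $\gamma_W$ is bounded. So only $O(L^{s-1})$ coordinates with $L<|\gamma_U|\le L+2\rho$ are non-zero on $\mathcal C$. For large $L$, some array $(c_{j,\gamma})\in\mathcal C$ therefore vanishes on this shell, but not everywhere inside it.

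By \eqref{eq:poisson}, we have $\sum c_{j,\gamma}f_j(\cdot+\gamma_U)=0$. The terms inside the shell and the terms outside it have disjoint supports. Thus the finitely many terms inside already sum to zero. Taking Laplace transforms gives a non-trivial relation between the $\varphi_j$ over $\cE$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume that the entropy is maximal and that the translations are algebraic integers. Consider the following Markov chain on $\{0,\dots,N-1\}$. In state $0$ it draws a map $\lambda^kx+\gamma$, emits $\gamma$, and moves to $k-1$. In a state $o>0$ it emits $0$ and moves to $o-1$. Let $(o_n,b_n)_{n\in\Z}$ be the stationary sequence of states and emitted numbers. Put
\[
X_+=\sum_{n\ge0}b_n\lambda^n\in\Al,\qquad X_-=\sum_{n<0}b_n\lambda^n\in\Ab.
\]
Using their Archimedean coordinates, define a column $v$ on $U$ and a row $w$ on $W$ by
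\[
v_o(x)=\EE\big[e^{\langle X_+,x\rangle}\,\big|\,o_0=o\big],\qquad w_o(y)=\EE\big[e^{\langle X_-,y\rangle}1_{o_0=o}\big].
\]
Then $v=Av^\lambda$, where the only non-zero entries of $A$ are $A_{0,k-1}=P_k$ and $A_{o,o-1}=1$. The matrix $A(0)$ is invertible, and its eigenvalues are the reciprocals of the roots of $\EE[z^k]=1$. The eigenvalue $1$ is simple, with right and left eigenvectors $v(0)$ and $w(0)$. Moreover, $w(0)v(0)=1$.

For a non-zero algebraic integer $\xi\in K$, the Markov property and Proposition \ref{prop:equiv} give
\begin{equation}\label{eq:orth}
w(2\pi i\xi_W)\,v(-2\pi i\xi_U)=\lim_{n\to\infty}\EE\Big[\psi_<\Big(\xi\sum_{j\ge-n}b_j\lambda^j\Big)\Big]=\lim_{n\to\infty}\EE\big[\widehat{\mu_\lambda}(\lambda^{o_0-n}\xi)\big]=0.
\end{equation}

\emph{The invariant subspace.}
Let $v_I$ be a maximal family of coordinates of $v$ that are independent over $\cE$. There are a non-zero $\delta\in\cE$ and a matrix $Y$ over $\cE$ such that
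\begin{equation}\label{eq:Yv}
\delta v=Yv_I\quad\text{on }U.
\end{equation}
The rows of $Y$ indexed by $I$ form $\delta$ times the identity matrix. Since $v^\lambda=A^{-1}v$, we have $v_I^\lambda=Cv_I$ for a matrix $C$ over the fraction field of $\cE$. Independence then gives $\delta^\lambda Y=\delta AY^\lambda C$. So $Y$ and $AY^\lambda$ have the same column space.

If $\xi$ is divisible by a suitable integer, then $Y(-2\pi i\xi_U)=Y(2\pi i\xi_W)$. By \eqref{eq:orth}, \eqref{eq:Yv} and Lemma \ref{lem:disjoint},
\begin{equation}\label{eq:wY}
wY=0\quad\text{on }W.
\end{equation}

\emph{A formal splitting.}
Set all coordinates other than $t_1,t_2$ equal to zero, and put $\Theta=\theta_1^\Z\theta_2^\Z$. Suppose that no eigenvalue of $A(0)$ other than $1$ lies in $\Theta$. Then there is $g\in\mathrm{GL}_N(\C[[t_1,t_2]])$ with $g(0)e_1=v(0)$ and
\[
g^{-1}Ag^\lambda=\begin{pmatrix}a&0\\0&A'\end{pmatrix},\qquad a(0)=1,
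\]
where $A'(0)$ has no eigenvalue in $\Theta$. Indeed, one first splits $A(0)$ and then removes the off-diagonal terms degree by degree. This requires only that $A'(0)-\theta$ be invertible for all $\theta\in\Theta$.

Let $E$ be the column space of $g^{-1}Y$ over $\mathbb L=\C((t_1))((t_2))$, and put $F=0\oplus\mathbb L^{N-1}$. The space $E$ is invariant under $z\mapsto\mathrm{diag}(a,A')z^\lambda$. We claim that $E\subset F$ or $e_1\in E$.

Otherwise $e_1+z\in E$ for some $z\in F\setminus E$, and invariance gives $A'z^\lambda=az$ in $F/(E\cap F)$. Let $\mathfrak o$ be the valuation ring of $\mathbb L$ for the lexicographic valuation. The image of $\mathfrak o^{N-1}$ in $F/(E\cap F)$ is finitely generated and torsion-free, hence free. Write the class of $z$ as a monomial times a primitive element $z_0$ of this module. Then $\theta A'z_0^\lambda=az_0$ for some $\theta\in\Theta$. Reducing modulo the maximal ideal shows that $\theta^{-1}$ is an eigenvalue of $A'(0)$. This contradiction proves the claim.

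If $E\subset F$, the first row of $g^{-1}Y$ vanishes. Put $t_2=0$. Since $\delta$ is not identically zero on the $t_1$-axis, \eqref{eq:Yv} shows that the first coordinate of $g^{-1}v$ vanishes there. But its value at the origin is $1$.

If $e_1\in E$, the rows indexed by $I$ show that $\delta ge_1=Y(ge_1)_I$. Put $t_1=0$. Then \eqref{eq:wY} gives $wge_1=0$ on the $t_2$-axis. But the value at the origin is $w(0)v(0)=1$.

Both cases are impossible, so the required root exists. If $\theta_1,\theta_2>0$, there can be no such root, because $\EE[z^k]$ is strictly increasing for $z>0$.
\end{proof}

\section{A complex with prescribed weights}\label{sec:complex}

In this section and the next we make the following assumptions.
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{The number $\lambda$ is non-degenerate, $U,W\ne0$, and no conjugate lies in $(1,\infty)$.}\\
\text{Either $\lambda$ is hyperbolic or $\dim U=1$.}
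\end{gathered}
\end{equation}

Our plan is to reverse Section \ref{sec:obs}. We build a complex of polynomial matrices that is exact away from the origin. The identity $\partial\partial=0$ will produce the orthogonality that makes the Fourier coefficients vanish. The difficulty is to obtain positive probabilities. For this we arrange that, in degree zero, the action of $\lambda$ on the complex has distinct eigenvalues, only one of which is positive.

A \textit{monomial complex} is a complex of free $\C[t_1,\dots,t_d]$-modules of finite rank, with bases whose elements have degrees in $\Z^d$, such that the differentials preserve degrees. It is \textit{real} if complex conjugation extends to an involution of the complex that permutes each basis. Here conjugation acts on the coefficients and exchanges conjugate variables. For a basis element $u$ of degree $(n_j)$ and a number $a>0$, define its \textit{weight} and \textit{total degree} by
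\[
\chi_a(u)=\prod_j(a\theta_j)^{n_j},\qquad|u|=\sum_jn_j.
\]
The argument of $\chi_a(u)$ does not depend on $a$. Put $\cB=\{1,|\theta_1|^{-1},\dots,|\theta_d|^{-1}\}$. By non-degeneracy, for each $a>0$ at most one of the numbers $a\theta_j$ is a root of unity, and this number is then $\pm1$.

\begin{lemma}\label{lem:B}
There is a real monomial complex $0\to B_J\to\dots\to B_0=\C[x]\to0$ in the variables of $U$ which is exact at every complex point $x\ne0$. The basis of $B_1$ is mapped to powers $x_j^{m_j}$, one for each variable. Moreover:
\begin{enumerate}
\item[(a)] No weight is a negative real number.
\item[(b)] For $a\in\cB$, distinct basis elements of the same $B_i$ have distinct weights $\chi_a$.
\item[(c)] Basis elements of different $B_i$ have different total degrees.
\end{enumerate}
If $\dim U=1$, one can take multiplication by $x^m$ for any even $m\ge2$.
\end{lemma}

\begin{proof}
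For a real variable, take the complex of length one given by multiplication by an even power. To the pairs of conjugate variables assign lengths $l\ge2$ that are distinct powers of two. For such a pair $z,\bar z$ we splice Koszul complexes. Take a generator $u_0$ in homological degree $0$, generators $p_s,\bar p_s$ in degree $s$ for $0<s<l$, and a generator $p_l$ in degree $l$. Set
\[
\partial p_s=z^{n_s}u_{s-1},\quad\partial\bar p_s=\bar z^{n_s}u_{s-1},\quad u_s=\sqrt{-1}\,(\bar z^{n_s}p_s-z^{n_s}\bar p_s),\quad\partial p_l=u_{l-1}.
\]
This complex is real and is exact where $(z,\bar z)\ne0$. Let $B_\bullet$ be the tensor product of all these complexes.

Now list all the exponents as $n_1,n_2,\dots$. Consider the ratios of two weights $\chi_a$ with $a\in\cB$, and the numbers $\chi_1(u)/|\chi_1(u)|$. Each has the form $\prod\eta_s^{n_s}$, where the $\eta_s$ do not depend on the exponents. Each $\eta_s$ is either $\pm1$ or not a root of unity. Choose the exponents one at a time, each even and more than twice the sum of its predecessors. Avoiding finitely many values at each step, we ensure that such a product equals $\pm1$ only if all its $\eta_s$ do. This gives (a).

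Suppose that two basis elements have the same weight $\chi_a$. They can then differ only in the real variable with $a\theta_j=\pm1$, if there is one, and by exchanging $u_0$ with $p_l$ in some pairs. If they differ at all, the difference of their homological degrees is a non-empty signed sum of distinct powers of two. It is therefore non-zero, which gives (b).

Finally, a total degree has the form $\sum\epsilon_sn_s$ with $\epsilon_s\in\{0,1,2\}$. It determines the $\epsilon_s$, and these determine the homological degree. This gives (c).
\end{proof}

Let $\Omega$ be the finite set of numbers $\pm\chi_a(u)/\chi_a(u')$, where $a\in\cB$ and $u,u'$ are basis elements of $B_\bullet$.

\begin{lemma}\label{lem:C}
There is a real monomial complex $C_{J+1}\to\dots\to C_0=\C[y]\to0$ in the variables of $W$ which is exact in degrees $0,\dots,J$ at every complex point $y\ne0$. The basis of $C_1$ is mapped to powers $y_j^{m_j}$, one for each variable. Distinct basis elements $v,v'$ satisfy the following.
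\begin{enumerate}
\item[(a)] If $v\notin C_0$, then $\chi_1(v)$ is a negative real number or lies outside $\R\Omega$.
\item[(b)] If $v,v'$ lie in the same $C_i$, then $\chi_a(v)/\chi_a(v')\notin\Omega$ for all $a\in\cB$.
\item[(c)] Otherwise, $|v|\ne|v'|$ and $\chi_1(v)/\chi_1(v')\notin\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C_0,\dots,C_i$ have been constructed, and let $Z\subset C_i$ be the module of cycles. Away from the origin the complex splits locally. So the kernel of the differential at a point $y\ne0$ has constant dimension, and it is spanned by the values of homogeneous elements of $Z$.

For each variable $y_j$, choose homogeneous elements $z\in Z$ whose values at the $j$th unit vector form a basis of this kernel. For $i=0$ take $z=1$. For each chosen $z$, introduce a basis element of $C_{i+1}$ with boundary $y_j^nz$. The exponent $n\ge1$ depends on $z$ and will be chosen below.

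The new complex is exact in degree $i$ at every unit vector. The set of $y\ne0$ where exactness fails is closed and invariant under scaling of the coordinates. The closure of every non-zero orbit of these scalings contains a unit vector, so this set is empty.

For conjugate variables we make conjugate choices. Now let $y_j$ be a real variable. By (b) with $a=|\theta_j|^{-1}$, no two basis elements of $C_i$ have degrees that differ only in the $j$th entry. Thus the value of a homogeneous element at the $j$th unit vector is a multiple of a single basis element $v$. We can index the chosen cycles as $z_v$, with value $v$, and arrange that $z_{\bar v}=\overline{z_v}$. When $v=\bar v$, this is done by averaging. Conjugate cycles receive the same exponent, so the complex is real.

It remains to choose the exponents, which we do successively. For a real variable, $\theta_j<0$, and the new weight is a real multiple of $\chi_1(v)$. If this is real, the right parity of $n$ makes it negative. If not, it lies outside $\R\Omega$ by induction. For a non-real variable, (a) excludes only finitely many $n$, since $\theta_j/\bar\theta_j$ is not a root of unity. Condition (c) also excludes only finitely many $n$.

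For (b), fix $a$ and two new basis elements. Suppose first that they come from $z_v,z_{v'}$ for the same real variable, and that $a\theta_j=-1$ or $v'=\bar v$. Their ratio is then $\pm\chi_a(v)/\chi_a(v')$, and (b) holds by induction. If just one of them comes from a variable with $a\theta_j=-1$, its weight is known in advance up to sign. In that case (b) excludes finitely many exponents for the other. In all remaining cases, the ratio depends on the last exponent to be chosen through a factor $\eta^{\pm n}$, where $\eta$ is not a root of unity. Again only finitely many values are excluded.
\end{proof}

We now take the tensor product of $C_\bullet$ with the dual of $B_\bullet$. Its terms are
\[
F_j=\bigoplus_{i=0}^JB_i^*\otimes C_{i+j},\qquad-J\le j\le1,
\]
with differentials $\partial_j\colon F_j\to F_{j-1}$. By the K\"unneth formula, it is exact in degrees $j\le0$ at every complex point $t\ne0$. For $a,b>0$, let $D_j(a,b)$ be the diagonal matrix on $F_j$ that multiplies $u^*\otimes v$ by $\chi_b(v)/\chi_a(u)$. Since the differentials preserve degrees,
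\begin{equation}\label{eq:equiv}
\partial_j(x,y)\,D_j(a,b)=D_{j-1}(a,b)\,\partial_j(a\lambda x,b\lambda y).
\end{equation}
In bases fixed by the involution, the $D_j$ are real matrices and the $\partial_j$ are real polynomial matrices on $V$.

Let $f_0=1\otimes1\in F_0$, and let $f_0^*$ be the corresponding coordinate functional. Let $e$ be the sum of all monomial basis elements of $F_0$. This is a real vector, and $f_0^*e=1$. The description of $B_1$ and $C_1$ gives the following, up to signs.
\begin{equation}\label{eq:rowcol}
\begin{aligned}
&\text{For each variable $x_j$, the matrix $\partial_0$ has a row }x_j^{m_j}f_0^*+O(|y|).\\
&\text{For each variable $y_j$, the matrix $\partial_1$ has a column }y_j^{m_j}f_0+O(|x|).
\end{aligned}
\end{equation}

Call $(a,b)$ \textit{good} if the eigenvalues of $D_0(a,b)$ are distinct, and all except the eigenvalue $1$ of $f_0$ have modulus greater than one and are not positive real numbers.

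\begin{lemma}\label{lem:good}
The pair $(1,1)$ is good. There is $L>0$ such that $(e^{-L}c,c)$ and $(c,e^Lc)$ are good for all $c\in\cB$. If $\dim U=1$, then $(a,1)$ is good for $0<a\le1$.
\end{lemma}

\begin{proof}
We use Lemmas \ref{lem:B} and \ref{lem:C}. By their parts (a), only $f_0$ has a positive eigenvalue. By their parts (b), the eigenvalues of $D_0(c,c)$ on each summand $B_i^*\otimes C_i$ are distinct. For $c=1$, Lemma \ref{lem:C}(c) separates the different summands. If $i\ge1$, then $|\chi_1(u)|<1\le|\chi_1(v)|$. Thus $(1,1)$ is good.

Passing from $(c,c)$ to $(e^{-L}c,c)$ multiplies the eigenvalue of $u^*\otimes v$ by $e^{L|u|}$. Two basis elements with the same $|u|$ lie in the same summand, so their eigenvalues stay distinct. Any other pair of eigenvalues coincides for at most one $L$. So $(e^{-L}c,c)$ is good for large $L$. The same argument with $|v|$ applies to $(c,e^Lc)$.

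If $\dim U=1$, passing from $(1,1)$ to $(a,1)$ multiplies all eigenvalues except that of $f_0$ by $a^{-m}\ge1$.
\end{proof}

\section{A refinement equation with positive coefficients}\label{sec:pos}

We now transfer the complex from polynomials to exponentials. Let $\cA$ be the ring of fractions $g/p$ with $g\in\cE$ and $p\in\cP$, such that every frequency of $g$ is a frequency of $p$. Its elements are bounded analytic functions on $V$. It is stable under $f\mapsto f^\lambda$, and it contains $\tanh(\langle\gamma,t\rangle+c)$ for $\gamma\in K$ and $c\in\R$. The goal of this section is the following.

\begin{prop}\label{prop:model}
Assume \eqref{eq:standing} and fix $n_0$. There are a map $\tp\colon V\to V$ with real coordinates in $\cA$, matrices $T_{-J},\dots,T_1$ invertible over $\cA$, and functions $R_1,\dots,R_N\in\cA$ with $\inf R_k>0$, such that the following hold. We have $\tp(t)=t+O(|t|^{n_0})$ near $0$ and $T_j(0)=D_j(1,1)$. Writing $\td_j=\partial_j\circ\tp$, we have
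\begin{equation}\label{eq:chain}
\td_jT_j=T_{j-1}\td_j^{\,\lambda}
\end{equation}
and
\begin{equation}\label{eq:refine}
e=\sum_{k=1}^NR_k\,T_0^{(k)}e.
\end{equation}
\end{prop}

Applying $f_0^*$ to \eqref{eq:refine} at $t=0$ shows that $\sum R_k(0)=1$.

We first solve these equations with continuous functions on the radial compactification $\overline V$, which adds to $V$ one point for each ray. We then approximate. The first lemma is a form of Handelman's theorem on positive multiples \cite{Han1}. Positive elements of polynomial modules are found by a related local-to-global method in \cite{EMT}.

\begin{lemma}\label{lem:polya}
If $f\in\cA$ and $\inf f>0$, then $f$ is a quotient of two elements of $\cP$, and $1/f\in\cA$.
\end{lemma}

\begin{proof}
Write $f=g/p$ with $p=\sum p_\gamma e^{\langle\gamma,t\rangle}$. The functions $z_\gamma=p_\gamma e^{\langle\gamma,t\rangle}/p$ map $V$ into a simplex, and $f$ is a linear form $\ell(z)$. The closure of the image is the non-negative part of a toric variety. It is the zero set in the simplex of finitely many homogeneous binomials $r_i$ \cite[Theorem 3.2]{GMS}. For large $C$, the polynomial $\ell+C\sum r_i^2$ is therefore positive on the closed simplex.

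Make this polynomial homogeneous using $\sum z_\gamma=1$. By P\'olya's theorem \cite{Pol}, a form that is positive on the closed simplex has non-negative coefficients after multiplication by a power of $\sum z_\gamma$. Substituting for the $z_\gamma$ proves the first claim.

Apply this to $f-\eps$, for small $\eps>0$, to get $f=\eps+p_1/p_2$ with $p_1,p_2\in\cP$. Then $1/f=p_2/(p_1+\eps p_2)\in\cA$.
\end{proof}

Put $\omega(t)=\min(1,|t|^2)$.

\begin{lemma}\label{lem:approx}
Let $f\in C(\overline V)$ be real analytic near $0$. For all $n$ and $\eps>0$ there is $\widetilde f\in\cA$ with $|f-\widetilde f|\le\eps\omega^n$.
\end{lemma}

\begin{proof}
Let $\overline\cA$ be the uniform closure of $\cA$. Since $K$ is dense in $V$, any two distinct points of $\overline V$ have neighbourhoods on which some function $\tanh(\langle\gamma,t\rangle+c)$ is greater than $1/2$ and less than $-1/2$, respectively. Consider the spectrum of the closed algebra generated by $\cA$ and $C(\overline V)$. Two of its points that are not separated by $\cA$ must have the same image in $\overline V$. The Stone--Weierstrass theorem therefore gives $C(\overline V)\subset\overline\cA$.

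Let $\gamma_1,\dots,\gamma_d$ be a basis of $K$. The functions $\tanh\langle\gamma_i,t\rangle$ are coordinates near $0$, and the sum $q_0$ of their squares is comparable to $\omega$. Choose a polynomial $f_1$ in these functions with $f-f_1=O(|t|^{2n+1})$. Then $(f-f_1)/q_0^n\in\overline\cA$. Indeed, after applying a cutoff, the part near $0$ is continuous with compact support. In the other part, $q_0$ can be replaced by $\max(q_0,c)$ for some $c>0$. Approximate this quotient by $f_2\in\cA$, and take $\widetilde f=f_1+q_0^nf_2$.
\end{proof}

\begin{lemma}\label{lem:infinity}
There are continuous maps $\Phi\colon\overline V\to V$ and $a,b\colon\overline V\to(0,\infty)$ with
\[
\Phi(\lambda t)=\big(a(t)\lambda\Phi(t)_U,\ b(t)\lambda\Phi(t)_W\big).
\]
Near $0$ we have $\Phi(t)=t$ and $a=b=1$, and $\Phi$ has no other zero. For each $t\in\overline V$, the sequence $(a,b)(\lambda^kt)$ is eventually constant, with a good value.
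\end{lemma}

\begin{proof}
Put $n(t)=\max(1,|x|,|y|)$ and $\rho(t)=n(t)/n(\lambda t)$. Let $\kappa\colon[0,\infty]\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Set
\[
\kappa_U(t)=\kappa\Big(\frac{|x|}{\max(1,|y|)}\Big),\qquad\kappa_W(t)=\kappa\Big(\frac{|y|}{\max(1,|x|)}\Big).
\]
The functions $t/n$, $\rho$, $\kappa_U$ and $\kappa_W$ extend continuously to $\overline V$. With $L$ from Lemma \ref{lem:good}, define
\[
\Phi(t)=\Big(\frac xn\exp\Big(-L\sum_{i\ge1}\kappa_W(\lambda^{-i}t)\Big),\ \frac yn\exp\Big(-L\sum_{i\ge0}\kappa_U(\lambda^it)\Big)\Big).
\]
The functional equation holds with $a=\rho e^{-L\kappa_W}$ and $b=\rho e^{L\kappa_U}$.

Multiplication by $\lambda$ increases $|y|/|x|$ by at least a fixed factor greater than one. So the first series is locally finite where $x/n\ne0$, and the second is locally finite where $y/n\ne0$. Both exponential factors are at most one. Thus $\Phi$ is continuous and vanishes only at the origin. Both series vanish for $|t|\le1$.

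It remains to follow a forward orbit. The maximum in $n(\lambda^kt)$ is eventually attained by one fixed entry, so $\rho$ is eventually equal to some $c\in\cB$. There are three cases.
\begin{itemize}
\item The point $t$ is at infinity in $U$. The eventual value is $(c,e^Lc)$.
\item The point $t$ is any other point at infinity, or $t\in V$ has an unbounded forward orbit. The eventual value is $(e^{-L}c,c)$.
\item The forward orbit is bounded. Then $x$ tends to zero and $|y|$ is constant, so the eventual value is $(e^{-L\kappa(|y|)},1)$. If $\lambda$ is hyperbolic, then $y=0$.
\end{itemize}
All these values are good by Lemma \ref{lem:good}.
\end{proof}

From now on we write $D_j(t)=D_j(a(t),b(t))$. The next lemma is where the absence of further positive eigenvalues is used.

\begin{lemma}\label{lem:cone}
There are $N$ and continuous positive functions $p_1,\dots,p_N$ on $\overline V$ with $e=\sum p_kD_0^{(k)}e$. At every point, the vectors $D_0^{(1)}e,\dots,D_0^{(N)}e$ span the fibre of $F_0$.
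\end{lemma}

\begin{proof}
Fix $t\in\overline V$. We show that $e$ is interior to the convex cone generated by the vectors $D_0^{(k)}(t)e$ with $k\ge1$. Otherwise, there is a real functional $\ell\ne0$ that is non-negative on these vectors and has $\ell(e)\le0$. For large $k$,
\[
\ell\big(D_0^{(k)}(t)e\big)=\sum_f\ell(f)\,c_fz_f^k,
\]
where $f$ runs over the monomial basis, $c_f\ne0$, and the $z_f$ are the eigenvalues at a good pair.

Suppose that $\ell(f)\ne0$ for some $f\ne f_0$. Let $\varrho>1$ be the largest modulus that occurs in the sum. The terms of this modulus, divided by $\varrho^k$, form a real almost periodic sequence. It is non-zero because the $z_f$ are distinct. It has mean zero because none of them equals $\varrho$. Its lower limit is therefore negative, which contradicts the choice of $\ell$.

So $\ell$ is a multiple of $f_0^*$. Then $\ell(D_0^{(k)}e)=\ell(e)$ for all $k$, which forces $\ell=0$. This proves the claim about the cone.

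An interior point is already interior to the cone on finitely many generators, and this condition is open in $t$. By compactness, one $N$ works for all $t$. An interior point is a combination of these generators with strictly positive coefficients. Since the generators span, the coefficients can be chosen continuously near any given $t$. A partition of unity finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Fix a large $n$ and let $\eps>0$ be small. Write $O_n$ for a function bounded by $C\eps\omega^n$, with $C$ independent of $\eps$. By Lemma \ref{lem:approx}, choose $\tp=\Phi+O_n$ and $\widetilde D_j=D_j+O_n$ over $\cA$. Let $Q_0$ be a positive definite quadratic form on $V$. Then $q=Q_0\circ\tp$ lies in $\cA$, and it is comparable to $\omega$ uniformly for small $\eps$.

The polynomial complex $F_\bullet$ is bounded on the right and is exact in degrees $\le0$ at every complex point $t\ne0$. After inverting $Q_0$, it is therefore split exact in these degrees. Clearing denominators gives polynomial matrices $h$ and an integer $c_1$ with $\partial h+h\partial=Q_0^{c_1}$ in degrees $\le0$. We also write $h$ for $h\circ\tp$.

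We construct the $T_j$ by induction, beginning with $T_{-J}=\widetilde D_{-J}$. Each step lowers $n$ by a constant that depends only on $F_\bullet$. Suppose that $T_{j-1}=D_{j-1}+O_n$ has been constructed, and put
\[
Z=T_{j-1}\td_j^{\,\lambda}-\td_j\widetilde D_j.
\]
By \eqref{eq:equiv} and Lemma \ref{lem:infinity}, we have $Z=O_n$. By the induction hypothesis, $\td_{j-1}Z=0$. We need a small solution of $\td_jY=Z$ over $\cA$. Away from the origin, a solution is $hZ/q^{c_1}=O_{n-c_1}$.

At the origin, $\tp$ is a system of coordinates. The homology of $F_\bullet$ in degrees $\le0$ is graded and finite-dimensional, so homogeneous cycles of large total degree are boundaries. Since $Z$ vanishes to order $2n$, there is a formal solution that vanishes to order at least $2n-c_2$. Here $c_2\ge1$ depends only on $F_\bullet$.

All frequencies in the equation lie in one lattice $\Gamma\subset K$. Its entries thus belong to the local ring of $\R[\Gamma]$ at $t=0$, whose completion is the ring of formal power series on $V$. By faithful flatness, there is a solution in this local ring with the same order of vanishing. Dividing numerator and denominator by an element of $\cP$, we write it as $Y_1/g$, with $Y_1$ and $g$ over $\cA$ and $g(0)\ne0$.

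For $\eta>0$, combine the two solutions:
\[
Y=\frac{\eta gY_1+hZ}{\eta g^2+q^{c_1}}.
\]
The denominator is bounded below, so $Y$ has entries in $\cA$ by Lemma \ref{lem:polya}. Also $\td_jY=Z$, and
\[
|Y|\le\frac{|hZ|}{q^{c_1}}+\frac{\eta|gY_1|}{\eta g^2+q^{c_1}}.
\]
On a small ball about $0$, the last term is at most $|Y_1/g|\le\eps\omega^{n-c_2}$. Outside this ball it tends to zero uniformly as $\eta\to0$. Thus $Y=O_{n-c_1-c_2}$ for small $\eta$, and $T_j=\widetilde D_j+Y$ satisfies \eqref{eq:chain}.

If the initial $n$ is large enough, then $T_j(0)=D_j(1,1)$ for all $j$, and $T_j\to D_j$ uniformly as $\eps\to0$. In particular, $T_j$ is invertible over $\cA$ for small $\eps$.

Finally, let $E$ be the matrix with columns $T_0^{(k)}e$ for $1\le k\le N$. By Lemma \ref{lem:cone}, $\det(EE^T)$ is bounded below uniformly for small $\eps$. Approximate the column $(p_k)$ within $\eps$ by a column $\widetilde p$ over $\cA$, and set
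\[
(R_k)_k=\widetilde p+E^T(EE^T)^{-1}(e-E\widetilde p).
\]
These functions lie in $\cA$ and satisfy \eqref{eq:refine}. They converge uniformly to the $p_k$ as $\eps\to0$, so $\inf R_k>0$ for small $\eps$.
\end{proof}

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{sec:final}

By Lemma \ref{lem:polya}, each $R_k$ is a quotient of two elements of $\cP$. We clear the denominators by multiplying the $k$th coefficient by $Q^{(k)}$, for a suitable $Q\in\cP$. For measures, this operation is convolution with a homogeneous self-similar measure.

\begin{proof}[Proof of Theorem \ref{main2}]
The condition is necessary by Theorem \ref{main1}. For the converse, note that inverting the maps of a $\lambda^{-1}$-system gives a $\lambda$-system with the same entropy and the same $\EE[k]$. Also $M_\lambda=M_{\lambda^{-1}}$. We may therefore assume that $\lambda$ has no conjugate in $(1,\infty)$.

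If $W=0$, the homogeneous system with translations uniform on $\{0,\dots,M_\lambda-1\}$ has maximal entropy \cite[Theorem 1.2]{Str}. If $U=0$, the same result applies to $\lambda^{-1}$. So we may assume \eqref{eq:standing}.

Apply Proposition \ref{prop:model} with $n_0$ larger than all exponents $m_j$ in \eqref{eq:rowcol}. Choose $Q\in\cP$ with $Q(0)=1$ such that all $QR_k$ lie in $\cP$. We also require that $Q$ clear the denominators of $\tp$, $T_0^{\pm1}$ and $T_1^{\pm1}$. Let $\mu$ be the $\lambda$-system with masks
\[
P_k=R_k\,\big(Q^{(k)}\big)^2\in\cP.
\]
Each $P_k$ is divisible by $Q^{(k)}$ in $\cE$. We verify condition 5 of Proposition \ref{prop:equiv}.

Choose $m$ such that $m\gamma\in\cO$ for all frequencies $\gamma$ of $Q$ and of the numerators just obtained. Fix a non-zero $\xi\in m\cO$. For $n\in\Z$, let $f\mapsto f[n]$ be the ring homomorphism $\cE\to\C$ that sends $e^{\langle\gamma,t\rangle}$ to $\psi_<(\lambda^n\xi\gamma)$. Then $f^\lambda[n]=f[n+1]$. For each of the finitely many functions in question and large $|n|$, we have $f[n]=f(t_n)$, where
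\[
t_n=-2\pi i\lambda^n\xi_U\quad(n>0),\qquad t_n=2\pi i\lambda^n\xi_W\quad(n<0).
\]
These points are non-zero, and they tend to $0$ exponentially fast as $|n|\to\infty$.

The numbers $\varphi_n=\widehat{\mu_\lambda}(\lambda^n\xi)$ satisfy $\varphi_n=\sum_kP_k[n]\varphi_{n+k}$ and tend to $1$ as $n\to\infty$. We must show that $\varphi_n\to0$ as $n\to-\infty$.

Suppose first that $Q[j]=0$ for some $j$. Then $P_k[n]=0$ whenever $n\le j<n+k$. Downward induction gives $\varphi_n=0$ for all $n\le j$.

Otherwise, the homomorphisms extend to all entries of \eqref{eq:refine} and of \eqref{eq:chain} with $j=1$. Put $s_n=\varphi_n/\prod_{j\ge n}Q[j]^2$. Then $|\varphi_n|\le|s_n|$, we have $s_n\to1$ as $n\to\infty$, and
\begin{equation}\label{eq:rec}
s_n=\sum_kR_k[n]\,s_{n+k}.
\end{equation}
Since $R_k(0)>0$ and $\sum R_k(0)=1$, the product $C=\prod_{n\in\Z}\max(1,\sum_k|R_k[n]|)$ is finite. For any other solution $s'$ of \eqref{eq:rec} and any $r$, it follows that
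\begin{equation}\label{eq:stable}
\sup_{n\le r}|s_n-s'_n|\le C\max_{0\le i<N}|s_{r+i}-s'_{r+i}|.
\end{equation}

Let $r$ be large. The point $t_r$ lies in $U\otimes\C$, and $\tp(t_r)=t_r+O(|t_r|^{n_0})$. Take the row of $\td_0[r]$ from \eqref{eq:rowcol} that belongs to a largest coordinate of $t_r$. After normalisation it is a row $\ell_r$ with
\[
\ell_r\td_1[r]=0,\qquad\ell_r=f_0^*+o(1)\quad(r\to\infty).
\]
Keeping $r$ fixed, define $\ell_n$ for all $n$ by $\ell_{n+1}=\ell_nT_0[n]$. By \eqref{eq:refine}, the sequence $s_n'=\ell_ne$ solves \eqref{eq:rec}. For this solution, the right-hand side of \eqref{eq:stable} tends to $0$ as $r\to\infty$. It therefore suffices to show that $\ell_n\to0$ as $n\to-\infty$, for each fixed $r$.

For negative $n$ we have $\ell_n=\ell_{n+1}(D_0(1,1)^{-1}+O(|t_n|))$. The matrix $D_0(1,1)^{-1}$ is diagonal, with entry $1$ at $f_0$ and all other entries of modulus less than one. So $\ell_n$ stays bounded, and all its coordinates except $\ell_nf_0$ tend to zero.

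By \eqref{eq:chain},
\[
\ell_n\td_1[n]\,T_1[n]=\ell_{n+1}\td_1[n+1].
\]
Hence $\ell_n\td_1[n]=0$ for every $n$. For negative $n$ the point $t_n$ lies in $W\otimes\C$. By \eqref{eq:rowcol}, some column of $\td_1[n]$ is then a non-zero multiple of $f_0+o(1)$ as $n\to-\infty$. Thus $\ell_nf_0\to0$ as well. Condition 5 holds, and $\mu$ has maximal entropy.
\end{proof}

When $U$ is a line, the Fourier transform can be written down directly, and hyperbolicity is not needed.

\begin{proof}[Proof of Theorem \ref{main3}]
The assumptions \eqref{eq:standing} hold with $U=\R$. Let $B_\bullet$ be multiplication by $x^m$, where $m\ge r+2$ is even. Apply Proposition \ref{prop:model} with $n_0>m$.

The module $F_{-1}$ has rank one. So $\tau=\lambda^mT_{-1}$ is a unit of $\cA$ with $\tau(0)=1$, and hence $\inf\tau>0$. Put $g=\td_0e\in\cA$ and $R'_k=R_k\tau^{(k)}$. Applying $\td_0$ to \eqref{eq:refine} and using \eqref{eq:chain}, we get
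\[
g(t)=\sum_kR'_k(t)\,\lambda^{-mk}g(\lambda^kt).
\]
By \eqref{eq:rowcol}, after a change of sign if necessary, $g(x)=x^m+O(x^{m+1})$ on $U$.

Choose $Q\in\cP$ with $Q(0)=1$, $Qg\in\cE$ and $QR'_k\in\cP$ for all $k$. Let $\mu$ be the $\lambda$-system with masks $P_k=R'_kQ^{(k)}$. The entire function
\[
\varphi(x)=\frac{Q(x)g(x)}{x^m}\prod_{j\ge1}Q(\lambda^jx)
\]
satisfies $\varphi(0)=1$ and $\varphi(x)=\sum_kP_k(x)\varphi(\lambda^kx)$. Iterating this equation shows that $\varphi(iu)=\int e^{iuz}\,d\nu_\lambda(z)$ for $u\in\R$. On the imaginary axis, $Qg$ is bounded and $|Q|\le1$. Hence $\varphi(iu)=O(|u|^{-m})$, and Fourier inversion gives a density in $C^r(\R)$.

If $\beta$ is a Salem number, the other conjugates of $-1/\beta$ are $-\beta$ and non-real numbers of modulus one. So the theorem applies to $\lambda=-1/\beta$.
\end{proof}

\end{document}
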